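\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bd}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title[Entrainment in oscillator lattices]{Macroscopic Entrainment in Oscillator Lattices with Saturating Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider oscillators on $\Z^d$ with i.i.d.\ natural frequencies and a bounded nearest-neighbor coupling which saturates at large phase differences. For $d\ge3$ and every atomless frequency law, we prove that strong coupling produces a connected cluster of density close to one on which the long-time frequency is exactly constant. This holds on the infinite lattice and in large boxes. For $d\le2$ there is no cluster of positive density at any coupling strength. The lower critical dimension is therefore $2$, however heavy the tails, in contrast with the bound $\alpha/(\alpha-1)$ which scaling suggests for tail index $\alpha$. The proof also gives coexistence of ground states for the random field Ising model in $d\ge3$, at a suitable uniform field, with no symmetry or moment assumption on the disorder. Periodic couplings, such as the sine, are not covered.
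\end{abstract}
\maketitle

\section{Introduction}
The oscillator lattice of Sakaguchi, Shinomoto and Kuramoto \cite{SSK} describes a competition between disorder and local attraction; see \cite{ABPRS} for a survey. Each site $x$ of $\Z^d$, or of a box in $\Z^d$, carries a \emph{phase} $\theta_x$ and a random \emph{natural frequency} $\omega_x$, and
\begin{equation}\label{eq:ode}
\dot\theta_x=\omega_x+K\sum_{y\sim x}f(\theta_y-\theta_x).
\end{equation}
Here $f$ is odd and bounded, the classical choice being $f=\sin$, and $K>0$ is the coupling strength. One speaks of \emph{macroscopic entrainment} if a positive fraction of the oscillators have exactly the same long-time frequency $\lim_t\theta_x(t)/t$.

Whether this can happen at finite $K$ has been asked since \cite{Daido,SSK,SM}. Strogatz and Mirollo \cite{SM} proved that the whole lattice does not lock, in any dimension, and showed that a macroscopic cluster, if there is one, must be riddled with holes. Simulations with Gaussian frequencies \cite{HPC} indicate entrainment exactly for $d\ge3$. The usual explanation compares the fluctuation $L^{d/2}$ of the total natural frequency in a cube of side $L$ with the largest torque, of order $KL^{d-1}$, which its boundary can transmit. If $\P(|\omega_0|>t)$ decays like $t^{-\alpha}$ with $\alpha<2$, the fluctuation becomes $L^{d/\alpha}$. Accordingly, Daido \cite{Daido} argued that the lower critical dimension is at least $\alpha/(\alpha-1)$. For Cauchy frequencies the comparison fails in every dimension. It uses only that $f$ is odd and bounded. We know of no earlier proof of macroscopic entrainment on $\Z^d$ for such a coupling and a continuous frequency law.

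In this paper we answer the question for \emph{saturating} couplings, such as $f=\tanh$, with real-valued phases. Aeyels and De Smet \cite{AD,DA} introduced these as a counterpart of the Kuramoto model and described their clusters on finite graphs. We show [Theorem~\ref{thm:main}] that for $d\ge3$, any atomless frequency law and large $K$, all oscillators outside a sparse family of finite holes share one frequency. A macroscopic cluster is present in large boxes as well [Theorem~\ref{thm:box}]. There is none if $d\le2$ or if $K$ is small [Proposition~\ref{prop:none}]. Thus the tails have no effect on the critical dimension. An oscillator with an extreme frequency breaks away, and then acts on the rest through $2d$ bounded torques only. For regularly varying tails these single sites account for almost all of the holes [Proposition~\ref{prop:tail}].

On a finite graph the long-time frequencies solve a convex problem \cite{BZA,DA}, which is the total variation denoising \cite{ROF} of $\omega$. The level sets of its solution are ground states of random field Ising models \cite{Chambolle}. Entrainment therefore amounts to a first-order transition in the uniform field. For $d\le2$ this is excluded by the argument of Aizenman and Wehr \cite{AW}. For $d\ge3$ long-range order is proved in \cite{BK,DZ,Imbrie}, for fields which are symmetric and have Gaussian or sub-Gaussian tails. For such laws, positive density on the infinite lattice could be read off from those works and Proposition~\ref{prop:drop} below. In general no spin flip exchanges the two phases, and the transition point is not known in advance. Dealing with this is the main part of our proof, and it also gives a statement about the Ising model [Corollary~\ref{cor:ising}].

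We absorb the small droplets of both phases into an effective field of finite range, and tune the common frequency, scale by scale, to keep this field nearly centered. Truncating by droplet size and tuning a parameter are ideas from Pirogov--Sinai theory, in the form given by Zahradn\'ik \cite{Z}. The effective field is then compared with surface energy, uniformly over contours. That estimate combines coarse-graining in the spirit of \cite{Chalker,FFS} with the covering argument for greedy lattice animals \cite{CGGK,Martin}.

Saturation is essential to the method. For $f=\sin$ we have no variational description of the frequencies, and we do not settle that case.

\section{Setup and Results}
Let $(\omega_x)_{x\in\Z^d}$ be i.i.d.\ with an atomless law $\mu$. We assume throughout that
\begin{equation}\label{eq:f}
f\text{ is odd and Lipschitz},\qquad |f|\le1,\qquad \lim_{s\to\infty}f(s)=1.
\end{equation}
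Monotonicity of $f$ is not required. We consider \eqref{eq:ode} on $\Z^d$ and on boxes, in particular on $\Lambda_N=\{0,\dots,N-1\}^d$. On a box the sum runs over neighbors inside the box. By Proposition~\ref{prop:freq}, the limits $\lim_{t\to\infty}\theta_x(t)/t$ exist and depend neither on $\theta(0)$ nor on $f$. We denote them by $u_x$ on $\Z^d$ and by $u^N_x$ on $\Lambda_N$.

A \emph{cluster} is a connected component of a set on which the frequency takes one given value. Let $r_N$ be the size of the largest cluster of $u^N$, divided by $N^d$. The strength of the disorder is measured by
\[
\eps(K)=\E\min\{|\omega_0|/K,\,1\},
\]
which tends to $0$ as $K\to\infty$, for every $\mu$.

\begin{thm}\label{thm:main}
Let $d\ge3$ and $\delta>0$. There is $\eps_0=\eps_0(d,\delta)>0$ such that if $\eps(K)\le\eps_0$, then for some deterministic $\Omega=\Omega(\mu,K)$
\[
\P(u_0=\Omega)\ge1-\delta .
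\]
Almost surely, the set $\{x:u_x=\Omega\}$ is connected and has density $\P(u_0=\Omega)$, and all components of its complement are finite.
\end{thm}

Exact equality of frequencies in a box does not follow from this by approximation. It is nevertheless true.

\begin{thm}\label{thm:box}
The constant $\eps_0$ can be chosen so that also $\P(r_N\ge1-\delta)\to1$ as $N\to\infty$.
\end{thm}

Let $\sigma^\pm\in\{-1,1\}^{\Z^d}$ be the limits, along boxes increasing to $\Z^d$, of the ground states with $\pm$ boundary condition of the Hamiltonian
\[
-K\sum_{\{x,y\}:\,x\sim y}\sigma_x\sigma_y-\sum_x(\omega_x-\Omega)\sigma_x .
\]

\begin{cor}\label{cor:ising}
In the setting of Theorem~\ref{thm:main}, $\P(\sigma^+_0=1,\ \sigma^-_0=-1)\ge1-\delta$.
\end{cor}

Neither the condition on $d$ nor the one on $K$ can be dropped.

\begin{prop}\label{prop:none}
Suppose that $d\le2$, or that $K$ is so small that every closed interval of length $4dK$ has $\mu$-measure less than $1/(2d)$. Then the law of $u_0$ has no atoms, and $r_N\to0$ in probability.
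\end{prop}

Finally, for heavy tails the density of the holes can be computed to leading order.

\begin{prop}\label{prop:tail}
Let $d\ge3$ and let $\P(|\omega_0|>t)$ be regularly varying with index $-\alpha<0$. Then
\[
\P(u_0\ne\Omega)\sim\P(|\omega_0|>2dK)\qquad\text{as }K\to\infty .
\]
\end{prop}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects four tools and defines the effective field. Theorems~\ref{thm:main}, \ref{thm:box} and Corollary~\ref{cor:ising} are proved in Section~\ref{sec:entr}, and Propositions~\ref{prop:none} and~\ref{prop:tail} in Section~\ref{sec:law}. The tools themselves are proved in Section~\ref{sec:deferred}.

\section{Preliminaries}\label{sec:prelim}
Constants $C,c>0$ depend only on $d$. Distances and diameters are taken in the $\ell^\infty$ norm. ``Connected'' refers to nearest-neighbor edges and ``$*$-connected'' to pairs at distance $1$. For $A\subset\Z^d$, let $\partial A$ be the set of edges with exactly one endpoint in $A$, and $\bd A$ the set of all endpoints of these edges. For a box $\Lambda$, let $\partial_\Lambda A$ consist of the edges of $\partial A$ with both endpoints in $\Lambda$. We write $X(A)=\sum_{x\in A}X_x$.

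\subsection{Frequencies and Droplets}\label{sub:freq}
Let $G$ be $\Z^d$ or a box. A \emph{balance} on $G$ is a pair $(u,z)$, where $z_{xy}=-z_{yx}\in[-1,1]$ is defined for neighbors $x,y\in G$, and
\begin{equation}\label{eq:balance}
u_x=\omega_x+K\sum_{y\sim x}z_{xy},\qquad z_{xy}=1\ \text{ whenever }u_y>u_x .
\end{equation}
The proofs of the propositions in this subsection and the next are given in Section~\ref{sec:deferred}.

\begin{prop}\label{prop:freq}
Let $\omega\in\R^G$ be arbitrary.
\begin{enumerate}
\item A balance exists, and every solution of \eqref{eq:ode} satisfies $\theta_x(t)/t\to u_x$ for all $x$. In particular $u$ is unique.
\item Along any sequence of boxes exhausting $\Z^d$, the frequencies converge pointwise to those on $\Z^d$.
\item With the other coordinates fixed, $u_x$ is non-decreasing in $\omega_x$.
\end{enumerate}
\end{prop}

Hence $u$ is a stationary ergodic field on $\Z^d$. If $A$ is a finite cluster with frequency $t$, then $z=\pm1$ on the edges leaving $A$, and summing \eqref{eq:balance} over $A$ gives
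\begin{equation}\label{eq:cluster}
t|A|-\omega(A)\in K\Z .
\end{equation}
Since $\mu$ is atomless, this has two consequences. For a fixed $t$, almost surely no finite cluster has frequency $t$. Also, almost surely distinct finite clusters have distinct frequencies.

Fix a trial frequency $\Omega=K\lambda$. Put $\hat h_x=\omega_x/K-\lambda$, and let $h_x$ be the point of $[-2d-1,2d+1]$ nearest to $\hat h_x$. For finite $A$ define
\[
J^\pm(A)=\pm h(A)-|\partial A|,\qquad \hat J^\pm(A)=\pm\hat h(A)-|\partial A| .
\]
Adding or removing a site changes $|\partial A|$ by at most $2d$. So a maximizer of $J^+$ or $\hat J^+$ among the subsets of a finite set $W$ contains all sites of $W$ with $h_x>2d$ and none with $h_x<-2d$. On such subsets the two functionals differ by a constant. Therefore
\begin{equation}\label{eq:trunc}
J^\pm\text{ and }\hat J^\pm\text{ have the same maximizers among the subsets of }W.
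\end{equation}
All four functionals are additive over connected components and supermodular:
\begin{equation}\label{eq:super}
J(A\cup A')+J(A\cap A')\ge J(A)+J(A').
\end{equation}
In particular, among the subsets of $W$ there is a smallest maximizer.

A finite set $A\ne\emptyset$ is \emph{fast} if $J^+(A)>J^+(A')$ for all $A'\subsetneq A$. It is \emph{almost fast} if $J^+(A)\ge J^+(A')-1$ for all $A'\subset A$. \emph{Slow} and \emph{almost slow} sets are defined in the same way with $J^-$. A \emph{droplet} is a connected set which is almost fast or almost slow. Note that a smallest maximizer of $J^+$ is fast or empty.

\begin{prop}\label{prop:drop}
Finite unions and connected components of fast sets are fast, and the union of all fast sets is $\{u>\Omega\}$. The same holds for slow sets and $\{u<\Omega\}$.
\end{prop}

\subsection{Contours and Sparse Fields}\label{sub:cont}
For a finite set $\Gamma$, let $\Phi(\Gamma)$ be the set of finitely supported functions $\varphi:\Z^d\to[-1,1]$ whose gradient vanishes on every edge not contained in $\Gamma$. For $d\ge2$, such a function vanishes outside the smallest box containing $\Gamma$, which we call its bounding box. The next proposition erases the small boundary components of a set.

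\begin{prop}\label{prop:cont}
Let $d\ge2$, $S\subset\Z^d$ and $\Sigma\supset\bd S$. Call the $*$-components of $\Sigma$ \emph{contours}.
\begin{enumerate}
\item For every finite contour $\gamma$ there is $\varphi_\gamma\in\Phi(\gamma)$ which has the same gradient as $\one_S$ on the edges contained in $\gamma$.
\item Let $S$ and $\Sigma$ be finite, and let $\Gamma$ be the union of the contours of diameter greater than $L$. Then $\sum_{\gamma\subset\Gamma}\varphi_\gamma=\one_B$ for a finite set $B$, and $\partial B$ consists of the edges of $\partial S$ contained in $\Gamma$. The set $S\triangle B$ is disjoint from $\Gamma$, and each of its components lies in the bounding box of a contour of diameter at most $L$.
\end{enumerate}
\end{prop}

In part (2) no site of $S\triangle B$ belongs to $\bd B$. Hence, for all $A\subset S\setminus B$ and $H\subset B\setminus S$,
\begin{equation}\label{eq:add}
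J^+\big((B\setminus H)\cup A\big)=J^+(B)+J^+(A)+J^-(H).
\end{equation}

A field $X$ is \emph{$r$-local} if $X_x=F\big((\omega_{x+y})_{y\in[-r,r]^d}\big)$ for some measurable $F$. For such a field we use the seminorm
\[
\|X\|_\Gamma=\sum_{x\in\Gamma}|X_x|+\sup_{\varphi\in\Phi(\Gamma)}\Big|\sum_x\varphi_x\,(X_x-\E X_0)\Big| .
\]
The following estimate is where $d\ge3$ is needed.

\begin{prop}\label{prop:sparse}
Let $d\ge3$ and let $r\ge r_0(d)$ and $m\ge r^{9d}$ be integers. Let $X$ be $r$-local, with $|X_0|\le1$ and $\E|X_0|\le r^{-5d^2}$. With probability at least $1-\exp(-m^{1/(20d)})$, every $*$-connected set $\Gamma\ni0$ with $m$ points satisfies $\|X\|_\Gamma\le m/r^2$.
\end{prop}

We shall also use two standard inequalities. An $r$-local field is independent along each of the $R=(2r+1)^d$ cosets of $(2r+1)\Z^d$. H\"older's inequality over these cosets and the usual bounds on exponential moments give, for $r$-local fields $0\le Y\le1$ and $|X|\le1$ and finite $W$,
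\begin{align}
\P\big(Y(W)\ge t\big)&\le\exp\big(-(t-2\E Y(W))/R\big),\label{eq:chernoff}\\
\P\big(|X(W)-\E X(W)|\ge t\big)&\le2\exp\big(-t^2/(2R|W|)\big).\label{eq:hoeffding}
\end{align}

\subsection{Scales and the Effective Field}\label{sub:eff}
Here and in Section~\ref{sec:entr} we take $d\ge3$. Let $L_0$ be an integer, large in terms of $d$, and set
\[
\kappa=10d,\qquad M=d\kappa^4,\qquad L_{k+1}=L_k^\kappa .
\]
We assume that
\begin{equation}\label{eq:small}
\eps(K)\le L_3^{-M},\qquad|\lambda|\le2L_3^{-2}.
\end{equation}
Then $\E|h_0+\lambda|\le C\eps(K)$. A droplet $A$ satisfies $|h(A)|\ge|\partial A|-1\ge5$. If its diameter is at most $L_2$, then $|\lambda||A|\le1$, and so $\sum_{x\in A}|h_x+\lambda|\ge1$. By Markov's inequality,
\begin{equation}\label{eq:base}
\P(0\text{ lies in a droplet of diameter at most }L_2)\le CL_2^d\,\eps(K)\le L_2^{-M}.
\end{equation}

Let $U^+_k$ (resp.\ $U^-_k$) be the union of all connected fast (resp.\ slow) sets of diameter at most $L_k$. Define
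\[
e^\pm_k(x)=\one_{U^\pm_k}(x)\Big(\pm h_x-\#\{y\sim x:y\notin U^\pm_k\}\Big),\qquad g_k=h-e^+_k+e^-_k .
\]
The \emph{effective field} $g_k$ is the gain per site of the fast phase over the slow one, when each contains its small droplets of the opposite kind. Let $\chi_k(x)$ be the indicator that $x$ or one of its neighbors lies in $U^+_k\cup U^-_k$. The fields $g_k$ and $\chi_k$ are $2L_k$-local and bounded by $C$. Put
\[
m_k(\lambda)=\E g_k(0),\qquad q_k(\lambda)=\P\big(0\text{ lies in a droplet with diameter in }(L_k,L_{k+1}]\big).
\]
For each $\lambda$, almost surely $\hat J^+$ takes distinct values on distinct finite sets, and so does $\hat J^-$. By \eqref{eq:trunc} and bounded convergence, $m_k$ is therefore continuous. From \eqref{eq:base} and the definitions,
\begin{equation}\label{eq:incr}
\begin{gathered}
\E|g_0(0)+\lambda|+\E\chi_0(0)\le L_3^{-2},\\
\P\big((g_{k+1}(0),\chi_{k+1}(0))\ne(g_k(0),\chi_k(0))\big)\le(2d+1)q_k .
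\end{gathered}
\end{equation}
We call $\lambda$ \emph{$k$-admissible} if \eqref{eq:small} holds and
\[
|m_k(\lambda)|\le L_{k+3}^{-2},\qquad q_j(\lambda)\le L_j^{-M}\quad\text{for }0\le j\le k .
\]

\section{Entrainment}\label{sec:entr}
The main results rest on four lemmas. We state them, deduce Theorems~\ref{thm:main}, \ref{thm:box} and Corollary~\ref{cor:ising}, and then return to prove the lemmas.

The first says that $e^\pm_k$ records the best gain available from small droplets, up to a boundary term.

\begin{lem}\label{lem:energy}
Let $W$ be finite and let $H\subset W$ have components of diameter at most $L_k$. Then
\[
J^\pm(H)\le e^\pm_k(W)+2d\,\chi_k(\bd W),\qquad J^\pm(U^\pm_k\cap W)\ge e^\pm_k(W)-2d\,\chi_k(\bd W).
\]
\end{lem}

The second shows that the effective field and the boundary terms are small compared with the area of large contours. Let $Q_k=[-2L_{k+3},2L_{k+3}]^d\cap\Z^d$.

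\begin{lem}\label{lem:good}
If $\lambda$ is $k$-admissible, there is an event $\cG_k$ of probability at least $1-\exp(-L_k^{1/3})$ on which the following holds. Let $\gamma_1,\dots,\gamma_n\subset Q_k$ be disjoint $*$-connected sets, each with more than $L_{k+1}$ points, whose union $\Gamma$ has at least $L_{k+2}$ points. If $\one_B=\sum_i\varphi_i$ with $\varphi_i\in\Phi(\gamma_i)$, then
\begin{equation}\label{eq:good}
|g_{k+1}(B)|+6d\,\chi_{k+1}(\Gamma)\le|\Gamma|/L_0 .
\end{equation}
\end{lem}

The third is a Peierls estimate.

\begin{lem}\label{lem:peierls}
If $\lambda$ is $k$-admissible, then $q_{k+2}(\lambda)\le\exp(-L_k^{1/3})$.
\end{lem}

The last one selects the common frequency.

\begin{lem}\label{lem:tune}
If $\eps(K)\le L_3^{-M}$, then some $\lambda$ is $k$-admissible for all $k\ge0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L_0$ large in terms of $d$ and $\delta$, and let $\eps_0=L_3^{-M}$. Take $\lambda$ from Lemma~\ref{lem:tune} and set $\Omega=K\lambda$. Let $V$ be the union of all droplets. By Proposition~\ref{prop:drop} we have $\{u\ne\Omega\}\subset V$, and by \eqref{eq:base}
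\begin{equation}\label{eq:V}
\P(0\in V)\le L_2^{-M}+\sum_{k\ge2}L_k^{-M}\le1/L_0 .
\end{equation}
This gives the first claim. The statement on density follows from the ergodic theorem.

Let $W$ consist of the sites of $\{u\ne\Omega\}$ and their neighbors. Suppose that $0$ lies in an infinite $*$-component of $W$. Then $W$ contains a $*$-connected set $\Gamma\ni0$ with $L_{k+2}$ points. On $\cG_k$, \eqref{eq:good} with $B=\emptyset$ shows that $\chi_{k+1}$ vanishes somewhere on $\Gamma$. So some site within distance $L_{k+2}$ of $0$ lies in a droplet of diameter greater than $L_{k+1}$. Our supposition thus has probability at most
\[
\exp(-L_k^{1/3})+CL_{k+2}^dL_{k+1}^{-M},
\]
which tends to $0$ as $k\to\infty$. Hence all $*$-components of $W$ are almost surely finite, and so are the components of $\{u\ne\Omega\}$.

By \eqref{eq:cluster}, all clusters of frequency $\Omega$ are almost surely infinite. Suppose that $S$ and $S'$ are two of them, and apply Proposition~\ref{prop:cont}(1) with $\Sigma=\bd S$. As $\bd S\subset W$, all contours are finite. Each $\varphi_\gamma$ is constant on $S$ and on $S'$ and has finite support, so it vanishes on both. The gradient of $\one_S$ is the sum of the gradients of the $\varphi_\gamma$. Its sum along a path from $S'$ to $S$ is therefore $0$, whereas it must be $1$. So $\{u=\Omega\}$ is connected.
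\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Keep $\lambda$, $\Omega$ and $V$ as above. Write $\Lambda=\Lambda_N$ and choose $k$ with $L_{k+2}<N\le L_{k+3}$. By \eqref{eq:V} and the ergodic theorem, with probability tending to one $\cG_k$ holds and $|V\cap\Lambda|\le2N^d/L_0$. We work on this event.

Let $|\tau|\le\tau_0:=1/(N\sqrt{L_0})$ and put $t=\Omega+K\tau$ and $S=\{u^N>t\}$. For any $S'\subset\Lambda$, \eqref{eq:balance} gives
\[
\sum_{x\in S'}(\omega_x-t)-K|\partial_\Lambda S'|=\sum_{x\in S'}(u^N_x-t)-K\sum_{\substack{x\in S',\ y\in\Lambda\setminus S'\\ y\sim x}}(1+z_{xy}),
\]
and the right side is largest for $S'=S$. Since $|\tau|<1$, the argument for \eqref{eq:trunc} shows that $S$ also maximizes $J_\Lambda(S')-\tau|S'|$, where $J_\Lambda(S')=h(S')-|\partial_\Lambda S'|$.

Apply Proposition~\ref{prop:cont}(2) with $\Sigma=\bd S\cup\bd\Lambda$ and $L=L_{k+1}$. The set $\bd\Lambda$ is $*$-connected and has diameter greater than $L$. Hence $\Gamma=\bd B\cup\bd\Lambda$, $B\subset\Lambda$, and
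\[
L_{k+2}\le|\Gamma|\le2|\partial_\Lambda B|+4dN^{d-1}.
\]
The sets $A=S\setminus B$ and $H=B\setminus S$ avoid $\bd\Lambda$. So \eqref{eq:add} remains valid with $J_\Lambda$ in place of $J^+$ in its first two terms. Lemma~\ref{lem:energy}, applied in $\Lambda\setminus B$ and in $B$, yields
\begin{align*}
J_\Lambda(S)&=h(B)-|\partial_\Lambda B|+J^+(A)+J^-(H)\\
&\le e^+_{k+1}(\Lambda)+g_{k+1}(B)-|\partial_\Lambda B|+4d\,\chi_{k+1}(\Gamma).
\end{align*}
The competitor $T=U^+_{k+1}\cap\Lambda\subset V$ has $J_\Lambda(T)\ge J^+(T)\ge e^+_{k+1}(\Lambda)-2d\,\chi_{k+1}(\Gamma)$. The optimality of $S$ and \eqref{eq:good} now give
\begin{equation}\label{eq:boxineq}
\tfrac12|\partial_\Lambda B|+\tau\big(|S|-|T|\big)\le4dN^{d-1}/L_0 .
\end{equation}
For $\tau=\tau_0$ this implies
\begin{equation}\label{eq:end}
|\{u^N>\Omega+K\tau_0\}|\le CN^d/\sqrt{L_0}.
\end{equation}

For general $|\tau|\le\tau_0$, \eqref{eq:boxineq} implies $|\partial_\Lambda B|\le CN^{d-1}/\sqrt{L_0}$. The $\ell^1$ Poincar\'e inequality in $\Lambda$ gives $\min\{|B|,|\Lambda\setminus B|\}\le CN|\partial_\Lambda B|$. Moreover $|\tau|(L_{k+1}+1)^d\le1$. So by \eqref{eq:add} and the optimality of $S$, the components of $A$ are almost fast and those of $H$ are almost slow. Thus $S\triangle B\subset V$, and
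\begin{equation}\label{eq:dich}
\min\{|S|,|\Lambda\setminus S|\}\le CN^d/\sqrt{L_0}\qquad\text{for all }|\tau|\le\tau_0 .
\end{equation}

Changing the signs of $\omega$ and $\lambda$ affects neither \eqref{eq:good} nor $V$. So the analogs of \eqref{eq:end} and \eqref{eq:dich} hold for the sets $\{u^N<t\}$. Now let $t$ be a median of the values of $u^N$. By \eqref{eq:end} and its analog, $|t-\Omega|\le K\tau_0$. By \eqref{eq:dich} and its analog, each of $\{u^N>t\}$ and $\{u^N<t\}$ has at most $CN^d/\sqrt{L_0}\le\delta N^d/2$ points. Finally, $\{u^N=t\}$ is almost surely a single cluster, by \eqref{eq:cluster}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ising}]
With minus boundary condition, the plus set of the ground state in a box is the almost surely unique maximizer of $\hat J^+$ among subsets of the box. It is fast or empty, and by \eqref{eq:super} it contains every fast subset of the box. By Proposition~\ref{prop:drop} it increases to $\{u>\Omega\}$. So $\{\sigma^-=1\}=\{u>\Omega\}$, and likewise $\{\sigma^+=-1\}=\{u<\Omega\}$. Theorem~\ref{thm:main} completes the proof.
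\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Fix the sign and drop it from the notation, together with $k$. Let $n$ be the number of edges between $U\cap W$ and $U\setminus W$. Then $n\le2d\,\chi(\bd W)$ and $J(U\cap W)=e(W)-n$. This gives the second inequality.

For the first, we may replace $H$ by the smallest maximizer of $J$ among its subsets. By Proposition~\ref{prop:drop}, then $H\subset U\cap W$. Cover $U\cap W$ by finitely many of the sets whose union defines $U$, and call the union of these $Z$. By Proposition~\ref{prop:drop} again, $Z$ maximizes $J$ among its own subsets. Using \eqref{eq:super},
\[
J(H)+J(Z\setminus W)\le J\big(H\cup(Z\setminus W)\big)\le J(Z)\le J(U\cap W)+J(Z\setminus W)+2n .
\]
Hence $J(H)\le e(W)+n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Set $g_{-1}=\chi_{-1}=0$. For $0\le j\le k$, the fields $g_j-g_{j-1}$ and $\chi_j-\chi_{j-1}$ are $2L_j$-local and bounded by $C$. By \eqref{eq:incr} and admissibility, their mean absolute values are at most $3L_3^{-2}$ if $j=0$, and at most $CL_j^{-M/\kappa}$ if $j\ge1$. Both bounds are less than $(2L_j)^{-5d^2}$. Also $L_{k+1}\ge(2L_j)^{9d}$.

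After division by a constant, Proposition~\ref{prop:sparse} therefore applies to each of these fields for every $m>L_{k+1}$. Summing over $j$, we obtain
\begin{equation}\label{eq:g1}
\|g_k\|_\gamma+\|\chi_k\|_\gamma\le C|\gamma|/L_0^2
\end{equation}
for all $*$-connected $\gamma\subset Q_k$ with more than $L_{k+1}$ points. Since $L_{k+1}^{1/(20d)}=L_k^{1/2}$, the probability of failure is at most
\[
2(k+1)|Q_k|\sum_{m>L_{k+1}}\exp(-m^{1/(20d)})\le\tfrac12\exp(-L_k^{1/3}).
\]

Next let $Y_x$ be the indicator that $(g_{k+1},\chi_{k+1})$ and $(g_k,\chi_k)$ differ at $x$. This field is $2L_{k+1}$-local, and $\E Y(Q_k)\le CL_{k+3}^dL_k^{-M}\le1$. By \eqref{eq:chernoff},
\begin{equation}\label{eq:g2}
Y(Q_k)\le L_{k+1}^{d+1}
\end{equation}
with probability at least $1-\exp(-cL_{k+1})$. Let $\cG_k$ be the event that \eqref{eq:g1} and \eqref{eq:g2} hold.

Let $B$ and $\Gamma$ be as in the statement. Then $B\subset Q_k$ and $\bd B\subset\Gamma$. Every lattice line in the first coordinate direction which meets $B$ also meets $\Gamma$, so $|B|\le CL_{k+3}|\Gamma|$. On $\cG_k$, the left side of \eqref{eq:good} is thus at most
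\[
C\sum_i\big(\|g_k\|_{\gamma_i}+\|\chi_k\|_{\gamma_i}\big)+|m_k||B|+CY(Q_k)\le\frac{C|\Gamma|}{L_0^2}+\frac{C|\Gamma|}{L_{k+3}}+CL_{k+1}^{d+1}.
\]
As $|\Gamma|\ge L_{k+2}\ge L_0^2L_{k+1}^{d+1}$, this is at most $|\Gamma|/L_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peierls}]
Suppose that $\cG_k$ holds and that $S\ni0$ is a droplet with diameter in $(L_{k+2},L_{k+3}]$. We derive a contradiction when $S$ is almost fast. The other case differs only by signs.

Apply Proposition~\ref{prop:cont}(2) with $\Sigma=\bd S$ and $L=L_{k+1}$, so that $\Gamma=\bd B\subset Q_k$. The set $S\setminus B$ has no neighbor in $B$, and its components have diameter at most $L_{k+1}$. Since $S$ is connected and has larger diameter, $S\subset B$. Hence $B$ meets more than $L_{k+2}$ parallel coordinate hyperplanes. Each of them contains a point of $\Gamma$, so $|\Gamma|\ge L_{k+2}$.

Let $T=U^+_{k+1}\cap B$ and write $S\cup T=B\setminus H$ with $H\subset B\setminus S$. Using in turn that $S$ is almost fast, \eqref{eq:super}, \eqref{eq:add} and Lemma~\ref{lem:energy}, we get
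\begin{align*}
-1&\le J^+(S)-J^+(S\cap T)\le J^+(S\cup T)-J^+(T)\\
&=h(B)-|\partial B|+J^-(H)-J^+(T)\\
&\le g_{k+1}(B)+4d\,\chi_{k+1}(\Gamma)-|\partial B| .
\end{align*}
By \eqref{eq:good} and $|\partial B|\ge|\Gamma|/2$, the last line is at most $(L_0^{-1}-\frac12)|\Gamma|<-1$. This is the contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tune}]
We construct compact intervals $I_0\supset I_1\supset\cdots$ such that every $\lambda\in I_k$ is $k$-admissible and $m_k$ takes both values $\pm L_{k+3}^{-2}$ on $I_k$. Any point of their intersection will do. We use the fact that a continuous function on an interval which takes a value $\ge a$ and a value $\le-a$ maps some compact subinterval onto $[-a,a]$.

By \eqref{eq:incr}, $|m_0(\lambda)+\lambda|\le L_3^{-2}$ for $|\lambda|\le2L_3^{-2}$. By \eqref{eq:base}, $q_0\le L_0^{-M}$ there. This gives $I_0$.

Suppose that $I_k$ has been constructed. On it we have $q_{k+1}\le L_{k+1}^{-M}$. For $k=0$ this follows from \eqref{eq:base}, and for $k\ge1$ from Lemma~\ref{lem:peierls} applied on $I_{k-1}$. Also, by \eqref{eq:incr},
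\[
|m_{k+1}-m_k|\le Cq_k\le CL_k^{-M}\le\tfrac12L_{k+3}^{-2}\qquad\text{on }I_k .
\]
So $m_{k+1}$ takes values above $L_{k+4}^{-2}$ and below $-L_{k+4}^{-2}$ on $I_k$. This gives $I_{k+1}$.
\end{proof}

\section{The Frequency Distribution}\label{sec:law}

\begin{proof}[Proof of Proposition~\ref{prop:none}]
By Proposition~\ref{prop:freq}(2) and the ergodic theorem, the empirical law of $u^N$ converges in probability to the law of $u_0$. So it suffices to show that $\P(u_0=\Omega)=0$ for each $\Omega\in\R$.

Let $K$ be small. Since $|u_x-\omega_x|\le2dK$, the set $\{u=\Omega\}$ is contained in $\{|\omega-\Omega|\le2dK\}$. The latter is a site percolation of density less than $1/(2d)$, so its components are finite. By \eqref{eq:cluster}, $\{u=\Omega\}$ is almost surely empty.

Now let $d\le2$ and suppose that $\P(u_0=\Omega)>0$. We follow Aizenman and Wehr \cite{AW}, with a change of measure in place of their central limit theorem. Let $\Lambda=\Lambda_N$ and $n=N^d$, and define
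\[
D(\omega)=\hat h(\Lambda)-\max_{A\subset\Lambda}\hat J^+(A)+\max_{A\subset\Lambda}\hat J^-(A).
\]
Comparing $A$ with $\Lambda\setminus A$ shows that $|D|\le|\partial\Lambda|\le4\sqrt n$. The function $D$ is Lipschitz. If $A^\pm$ are the smallest maximizers, then for $x\in\Lambda$ and Lebesgue-almost every value of $\omega_x$, Proposition~\ref{prop:drop} gives
\[
K\,\partial D/\partial\omega_x=1-\one_{A^+}(x)-\one_{A^-}(x)\ge\one\{u_x=\Omega\}.
\]

Write $\omega^{x,a}$ for $\omega$ with $\omega_x$ replaced by $a$. By Proposition~\ref{prop:freq}(3), the set $I_x=\{a:u_x(\omega^{x,a})=\Omega\}$ is an interval, and its length is at most $4dK$. The function $\psi(a)=2\mu((-\infty,a])-1$ is non-decreasing, bounded by $1$, and has $\mu$-mean zero. Consequently
\[
\int\psi(a)D(\omega^{x,a})\,\mu(da)\ge Y_x:=\frac1{2K}\int_{I_x}\!\int_{I_x}(\psi(a)-\psi(b))(a-b)\,\mu(da)\mu(db).
\]
The field $Y$ is bounded, stationary and ergodic. We have $\E\mu(I_0)=\P(u_0=\Omega)>0$, and $\psi(a)\ne\psi(b)$ for $\mu\otimes\mu$-almost every pair. Hence $\E Y_0>0$.

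Fix $T>8/\E Y_0$ and let $n>T^2$. For $0\le t\le T$, let $\P_t$ have density $\prod_{x\in\Lambda}(1+t\psi(\omega_x)/\sqrt n)$ with respect to $\P$. This density has $L^2$ norm at most $e^{T^2/2}$. By the mean ergodic theorem, uniformly in $t$,
\[
\frac{d}{dt}\E_tD=\frac1{\sqrt n}\sum_{x\in\Lambda}\E_t\int\psi(a)D(\omega^{x,a})\,\mu(da)\ge\frac{\E_tY(\Lambda)}{\sqrt n}=\sqrt n\,\big(\E Y_0+o(1)\big).
\]
Integration over $[0,T]$ contradicts $|D|\le4\sqrt n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
For large $K$ we have $\eps(K)\le K^{-\min\{\alpha,1\}/2}$. So Section~\ref{sec:entr} applies with $L_0=\lfloor K^\beta\rfloor$, if $\beta=\beta(d,\alpha)>0$ is small. The resulting $\Omega$ does not depend on this choice, being the only atom of $u_0$ with mass above $\frac12$. By \eqref{eq:small}, $\Omega=o(K)$, and hence
\[
\P(|\omega_0-\Omega|>2dK)\sim\P(|\omega_0|>2dK)=K^{-\alpha+o(1)}.
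\]
If $|\omega_0-\Omega|>2dK$, then $u_0\ne\Omega$ by \eqref{eq:balance}. It remains to prove the converse outside an event of probability $O(K^{-5\alpha/4})$.

By Lemma~\ref{lem:peierls}, the probability that $0$ lies in a droplet of diameter greater than $L_2$ decays faster than any power of $K$. The probability that two sites of $[-L_2,L_2]^d$ have $|\omega_x|>K^{2/3}$ is at most $L_2^{2d}K^{-4\alpha/3+o(1)}$, which is $O(K^{-5\alpha/4})$ for small $\beta$.

Exclude both events and suppose that $u_0\neq\Omega$, say $u_0>\Omega$. Then $0$ lies in a fast set $A\subset[-L_2,L_2]^d$. If $x\in A$ maximizes $|\omega_x|$, then for small $\beta$ and large $K$
\[
|h(A\setminus\{x\})|\le CL_2^d\big(K^{-1/3}+|\lambda|\big)<1 .
\]
If $A$ had two or more points, we would have $|\partial A|\ge2d+2$, and so $J^+(A)<J^+(\{x\})$. Thus $A=\{0\}$, and $J^+(A)>0$ means that $\omega_0-\Omega>2dK$.
\end{proof}

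\section{Proofs for Subsections~\ref{sub:freq} and~\ref{sub:cont}}\label{sec:deferred}

\begin{proof}[Proof of Proposition~\ref{prop:freq}]
On a box, \eqref{eq:balance} is the optimality condition for the minimizer of
\begin{equation}\label{eq:rof}
\frac12\sum_x(u_x-\omega_x)^2+K\sum_{\{x,y\}:\,x\sim y}|u_x-u_y| .
\end{equation}
Since $|z|\le1$, balances on boxes exhausting $\Z^d$ have pointwise subsequential limits. Every such limit is a balance on $\Z^d$. Equation \eqref{eq:ode} has a unique global solution, by Picard iteration for $\theta(t)-\theta(0)-t\omega$, which is bounded by $2dKt$.

Let $(u,z)$ be any balance. Put $v(t)=\theta(t)-\theta(0)-tu$ and $\xi_{xy}=f(\theta_y-\theta_x)-z_{xy}$. Then $\xi$ is antisymmetric, $|\xi|\le2$, $\dot v_x=K\sum_{y\sim x}\xi_{xy}$ and $|v_x|\le4dKt$. Fix an edge and write $s=\theta_y-\theta_x$ and $w=u_y-u_x$. Since $z_{xy}w=|w|$,
\[
\xi_{xy}\,(s-tw)=\big(f(s)s-z_{xy}s\big)+t\big(|w|-f(s)w\big)\ge f(s)s-|s| .
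\]
As $s=O(t)$, \eqref{eq:f} shows that $\xi_{xy}(v_y-v_x)\ge-o(t)$. With $p=2d$, which is even, it follows that
\[
\xi_{xy}\big(v_y^{p-1}-v_x^{p-1}\big)\ge-o(t^{p-1}).
\]
The left side is also $O(t^{p-1})$, uniformly over edges.

For $0<\eta\le1$ let $\rho_x=e^{-\eta\|x\|_1}$ and $F(t)=\sum_x\rho_xv_x^p$. Sum by parts, and use dominated convergence and $|\rho_x-\rho_y|\le2\eta\rho_y$ for $x\sim y$. With H\"older's inequality this gives
\[
\dot F\le o(t^{p-1})+CK\eta\sum_x\rho_x|v_x|^{p-1}\le o(t^{p-1})+CK\eta^{1/2}F^{1-1/p},
\]
because $\sum_x\rho_x\le C\eta^{-d}$. The number $a=\limsup_tF(t)/t^p$ is finite, and integration yields $a\le CK\eta^{1/2}a^{1-1/p}$. Therefore $\rho_x^{1/p}\limsup_t|v_x(t)|/t\le CK\eta^{1/2}$. Letting $\eta\to0$ proves (1).

Part (2) follows from the uniqueness of $u$ and the compactness noted above. On a box, \eqref{eq:rof} exhibits $\omega\mapsto u$ as the proximal map of a convex function, so $\langle u-u',\omega-\omega'\rangle\ge0$. This gives (3) on boxes, and then on $\Z^d$ by (2).
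\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drop}]
We treat fast sets. The claim on components follows from additivity. If $A$ is fast, \eqref{eq:super} gives $J^+(W\cup A)\ge J^+(W)$ for every finite $W$, strictly unless $A\subset W$. Applying this twice to a set $W\subsetneq A\cup A'$ shows that the union of two fast sets is fast.

For disjoint finite sets $A$ and $W$, \eqref{eq:balance} gives
\begin{equation}\label{eq:flow}
\hat J^+(A\cup W)-\hat J^+(A)=\sum_{x\in W}\frac{u_x-\Omega}K+\sum_{x\in W,\,y\in A}(1-z_{xy})-\sum_{x\in W,\,y\notin A\cup W}(1+z_{xy}),
\end{equation}
where the last two sums are over neighbors. Split a fast set into the part $A$ where $u>\Omega$ and the part $W$ where $u\le\Omega$. The middle sum vanishes, so the right side is non-positive. By \eqref{eq:trunc}, this forces $W=\emptyset$.

Conversely, suppose that $u_0>\Omega+\eta$ with $\eta>0$. Let $A$ be the smallest maximizer of $J^+$ among the subsets of $[-R,R]^d$, and for $r\le R$ put
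\[
W_r=\big(\{u>\Omega+\eta\}\cap[-r,r]^d\big)\setminus A .
\]
Use \eqref{eq:flow} with $W=W_r$ and $r<R$. Its left side is non-positive, and only sites $y\in W_{r+1}\setminus W_r$ contribute to the last sum. Hence $\eta|W_r|\le4dK|W_{r+1}\setminus W_r|$. If $0\notin A$, this gives $(2R+1)^d\ge(1+\eta/(4dK))^R$, which is false for large $R$. So $0$ lies in a fast set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
All edges of $\partial S$ on a given unit square belong to the same contour. So the gradient of $\one_S$, restricted to the edges contained in $\gamma$, sums to zero around every unit square. It is therefore the gradient of a function $\varphi_\gamma$. This function is constant outside the bounding box of $\gamma$, and we take the constant to be $0$.

Let $x,y\in\gamma$ be at distance $1$. A shortest lattice path between them stays within distance $1$ of $x$, so any edge of $\partial S$ on it is contained in $\gamma$. It follows that
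\begin{equation}\label{eq:const}
\one_S-\varphi_\gamma,\text{ and each }\varphi_{\gamma'}\text{ with }\gamma'\ne\gamma,\text{ is constant on }\gamma .
\end{equation}
Note also that a non-constant function on $\Z^d$ takes each of its values at an endpoint of an edge where its gradient is non-zero. So unless $\varphi_\gamma\equiv0$, all its values, including $0$, are taken on $\gamma$. By \eqref{eq:const}, $|\varphi_\gamma|\le1$. This proves (1).

In (2) we have $\one_S=\sum_\gamma\varphi_\gamma$, since both sides have finite support and the same gradient. Call a contour small if it is not contained in $\Gamma$. A contour in $\Gamma$ cannot fit in the bounding box of a small one. By \eqref{eq:const}, $\varphi_\gamma$ therefore vanishes on $\Gamma$ for every small $\gamma$. Thus $\sum_{\gamma\subset\Gamma}\varphi_\gamma$ equals $\one_S$ on $\Gamma$. By the remark above, it takes only the values $0$ and $1$. This defines $B$, identifies $\partial B$, and shows that $S\triangle B$ avoids $\Gamma$.

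An edge of $\partial S$ in a small contour has exactly one endpoint in $S\triangle B$. So on a component of $S\triangle B$, every $\varphi_\gamma$ with $\gamma$ small is constant. Their sum $\one_S-\one_B$ is non-zero there, so one of them is non-zero. The component lies in the bounding box of that contour.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Throughout, $\Gamma$ ranges over the $*$-connected sets with $m$ points which contain $0$. We begin with the covering argument of \cite{CGGK,Martin}. Let $0\le Y\le1$ be $r'$-local with $r'\ge1$, let $D\le m$ be a positive integer, and suppose that $\E Y_0\le D^{-d}$. We claim that with probability at least $1-e^{-m/D}$,
\begin{equation}\label{eq:animal}
\sum_{x:\,\operatorname{dist}(x,\Gamma)\le D}Y_x\le C(r')^d\,m/D\qquad\text{for all }\Gamma .
\end{equation}
Indeed, tile $\Z^d$ by cubes of side $D$. Walk around a spanning tree of $\Gamma$, starting from $0$, and record the current cube every $D$ steps. This gives a sequence of at most $3m/D$ cubes, in which consecutive ones coincide or touch. There are at most $e^{Cm/D}$ such sequences. The union $W$ of the concentric cubes of side $5D$ contains all sites in \eqref{eq:animal}, and $\E Y(W)\le Cm/D$. Now \eqref{eq:animal} follows from \eqref{eq:chernoff} and a union bound.

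Write $\tilde X=X-\E X_0$. Every $\varphi\in\Phi(\Gamma)$ is supported in $[-m,m]^d$. Enclose this set in a cube $Q^*$ whose side is a power of two not exceeding $6m$, and subdivide $Q^*$ dyadically. Let $\ell$ be a power of two in $[r^{4d},2r^{4d}]$. Then $\ell\le\sqrt m$ and $\E|X_0|\le\ell^{-d}$. Let $\bar\varphi$ be obtained by averaging $\varphi$ on each dyadic cube of side $\ell$. Then
\begin{equation}\label{eq:haar}
\sum_x\varphi_x\tilde X_x=\sum_x(\varphi_x-\bar\varphi_x)\tilde X_x+\sum_Qc_Q\tilde X(Q).
\end{equation}
The last sum runs over dyadic cubes of side $s\ge\ell$. The coefficient $c_Q$ is the average of $\varphi$ on $Q$ minus its average on the parent $Q'$, and $c_{Q^*}$ is its average on $Q^*$.

The function $\varphi-\bar\varphi$ is bounded by $2$ and vanishes at distance greater than $\ell$ from $\Gamma$. Apply \eqref{eq:animal} with $Y=(|X|+\E|X_0|)/2$ and $D=\ell$. It bounds both $\sum_{x\in\Gamma}|X_x|$ and the first term on the right of \eqref{eq:haar} by $Cr^dm/\ell$.

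For $Q\ne Q^*$ of side $s$, the $\ell^1$ Poincar\'e inequality in $Q'$ gives
\[
|c_Q|\le\min\{2,\;Cs^{1-d}|\Gamma\cap Q'|\}.
\]
For $Q^*$, summing the gradient along coordinate lines gives $|c_{Q^*}|\le Cs^{1-d}m$. Call a cube of side $s$ \emph{bad} if $|\tilde X(Q)|>s^{d-5/4}$. The cubes of side $s$ which are not bad contribute at most $Cms^{-1/4}$ to \eqref{eq:haar}. Since $d\ge3$ and $r^d\le s^{1/4}$, \eqref{eq:hoeffding} shows that a cube is bad with probability at most
\[
2\exp\big(-cs^{d-5/2}r^{-d}\big)\le2\exp(-cs^{1/4}).
\]

If $\ell\le s\le m^{1/(4d+2)}$, let $Y_x$ be the indicator that $x+[0,s)^d$ is bad, and let $D=s^{2d+1}\le\sqrt m$. This field is $2s$-local, and $\E Y_0\le D^{-d}$ for $r$ large. By \eqref{eq:animal}, at most $Cs^dm/D$ bad cubes of side $s$ have $c_Q\ne0$. Each contributes at most $4s^d$, so together they contribute at most $Cm/s$. As for the sides $s\ge\ell$ which exceed $m^{1/(4d+2)}$, with probability at least $1-Cm^d\exp(-cm^{1/(16d+8)})$ no dyadic cube of such a side is bad.

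Summing over $s$, we find that for large $r$
\[
\|X\|_\Gamma\le Cm\big(r^d/\ell+\ell^{-1/4}\big)\le Cmr^{-d}\le m/r^2\qquad\text{for all }\Gamma .
\]
We used \eqref{eq:animal} at most $C\log m$ times, always with $m/D\ge\sqrt m$. Since $16d+8<20d$, the total probability of failure is at most $\exp(-m^{1/(20d)})$ once $r_0$ is large.
\end{proof}

\end{document}
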